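\documentclass[reqno,12pt]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand\qbi[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\x}{\mathbf{x}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ev}{ev}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{Cyclotomic congruences and differential independence for $q$-series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adamczewski, Bell, Delaygue and Jouhet showed that congruences modulo cyclotomic polynomials carry algebraic independence from series with a $p$-Lucas property to their $q$-analogs. Assume that $q$ is not a root of unity and that the polynomials in the congruences have degrees of at most linear growth, as in all their examples. We prove that the $q$-analogs are then algebraically independent together with all their derivatives. The $p$-Lucas property is not needed, and the initial series only have to be multiplicatively independent modulo rational functions. We also prove that such a $q$-analog of an irrational series is always hypertranscendental. No $q$-difference equation is assumed.
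\end{abstract}

\maketitle

\section{Introduction and main results}

Congruences of the kind discovered by Lucas \cite{Lu} are an efficient source of transcendence results for generating series. The standard example is
$$
G_r(x):=\sum_{n\geq0}\binom{2n}{n}^rx^n,\qquad r\geq1.
$$
Modulo a prime $p$, this series is the product of $G_r(x^p)$ by a polynomial of degree less than $p$. While $G_1=(1-4x)^{-1/2}$ is algebraic, Sharif and Woodcock \cite{SW} used this property to prove the transcendence of $G_r$ for $r\geq2$. These series are in fact algebraically independent over $\C(x)$, see \cite{AB,ABD}.

Let $\x=(x_1,\dots,x_d)$, let $\x^b=(x_1^b,\dots,x_d^b)$, and let $\mathcal U_d$ be the multiplicative group of series in $\Z[[\x]]$ with constant term $1$. The method of Adamczewski, Bell and Delaygue \cite{ABD} applies to the set $\mathfrak L_d$ of those $g\in\mathcal U_d$ which, for every prime $p$, satisfy $g(\x)\equiv A(\x)g(\x^{p^k})\bmod p$ for some $k\geq1$ and some $A\in\Z[\x]$ with partial degrees less than $p^k$.

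For $q$-analogs, primes are replaced by the cyclotomic polynomials $\phi_b$. For instance, by \cite[Proposition 1.4]{ABDJ},
\begin{equation}\label{eq:qLucas}
\qbi{2(m+nb)}{m+nb}\equiv\qbi{2m}{m}\binom{2n}{n}\mod\phi_b(q)\Z[q]\qquad(0\leq m<b,\ n\geq0).
\end{equation}
We will work with the following form of such congruences.

\begin{defn}\label{def}
Let $q$ be a nonzero complex number, $\mathcal B$ an infinite set of positive integers, and $g\in\mathcal U_d$. A nonzero series $f\in\Z[q][[\x]]$ is a \emph{deformation of $g$ along $\mathcal B$} if, for each $b\in\mathcal B$, there are $A_b,B_b\in\Z[q][\x]$ with $B_b(\mathbf 0)=1$ and
$$
B_b(\x)f(\x)\equiv A_b(\x)g(\x^b)\mod\phi_b(q)\Z[q][[\x]].
$$
It is \emph{tame} if $A_b$ and $B_b$ can be chosen of degree $O(b)$.
\end{defn}

Adamczewski, Bell, Delaygue and Jouhet \cite{ABDJ} consider the case where $g\in\mathfrak L_d$, every $b\geq1$ belongs to $\mathcal B$, and $B_b=1$. Their main result \cite[Theorem 1.3]{ABDJ} says that such deformations of algebraically independent series are algebraically independent over $\C(\x)$. Their definition puts no bound on $\deg A_b$, but the deformations they construct, from multisums of $q$-factorial ratios, all have $\deg_{x_i}A_b<b$ and are thus tame. Congruences of this type were later related to Frobenius structures of $q$-difference operators by Vargas-Montoya \cite{VM}.

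If $q$ is a root of unity of order $b$, the congruence for this $b$ is an equality, so that $f$ is as transcendental as $g$ and no more. We show that for every other $q$ the deformations are much more independent than the initial series.

Set $\theta:=\sum_jx_j\,\partial/\partial x_j$. Series $f_1,\dots,f_n$ are \emph{differentially independent} over a field if the $\theta^kf_i$, $k\geq0$, $1\leq i\leq n$, are algebraically independent over it. When $n=1$, one says that $f_1$ is \emph{hypertranscendental}. For $d=1$ these are the usual notions. For $d\geq2$ one cannot hope to include all partial derivatives, as series in $x_1x_2$ show.

Given $g_1,\dots,g_n\in\mathcal U_d$, let $\Gamma$ be the abelian group that they generate modulo rational functions, and set
$$
\rho(g_1,\dots,g_n):=\begin{cases}\operatorname{rank}\Gamma&\text{if $\Gamma$ is torsion-free,}\\ \operatorname{rank}\Gamma+1&\text{otherwise.}\end{cases}
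$$

\begin{thm}\label{thm:main}
Let $q$ be a nonzero complex number which is not a root of unity. Let $g_1,\dots,g_n\in\mathcal U_d$, and let $f_1,\dots,f_n$ be respective tame deformations along a same set $\mathcal B$. Then some $\rho(g_1,\dots,g_n)$ of the series $f_1,\dots,f_n$ are differentially independent over $\C(\x)$.
\end{thm}

The cases $\Gamma\simeq\Z^n$ and $n=1$ read as follows.

\begin{cor}\label{cor}
Keep the assumptions of Theorem \ref{thm:main}.
\begin{itemize}
\item[(i)] If no product $g_1^{m_1}\cdots g_n^{m_n}$ with $\mathbf 0\neq\m\in\Z^n$ is rational, and in particular if the $g_i$ are algebraically independent over $\C(\x)$, then $f_1,\dots,f_n$ are differentially independent over $\C(\x)$.
\item[(ii)] If $g_i$ is not rational, then $f_i$ is hypertranscendental over $\C(\x)$.
\end{itemize}
\end{cor}

Tameness cannot simply be dropped: for $q=2$, the constant $1$ is a deformation of the irrational series $1/\sum_nn!\,x^n$, since $\sum_nn!\,x^n$ is a polynomial modulo every positive integer. For series in $\mathfrak L_d$, we do not know whether Theorem \ref{thm:main} holds without tameness. The same bound does hold for algebraic independence.

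\begin{thm}\label{thm:wild}
Let $q$ be a nonzero complex number which is not a root of unity. Let $g_1,\dots,g_n\in\mathfrak L_d$, and let $f_1,\dots,f_n$ be respective deformations along a same set $\mathcal B$, tame or not. Then some $\rho(g_1,\dots,g_n)$ of the series $f_1,\dots,f_n$ are algebraically independent over $\C(\x)$.
\end{thm}

Apart from the immediate case of roots of unity, this contains \cite[Theorem 1.3]{ABDJ}. It goes further when $\Gamma$ has torsion, for example when one of the $g_i$ is $G_1$.

Hypertranscendence of $q$-series is usually obtained from the Galois theory of Hardouin and Singer \cite{HS}, which is applied to $q$-hypergeometric series in \cite{DHR}. The definitive result for a single series is due to Adamczewski, Dreyfus and Hardouin \cite{ADH}: if $q$ is not a root of unity, a power series solution of a linear $q$-difference equation over $\C(x)$ is rational or hypertranscendental. Corollary \ref{cor}(ii) is a counterpart in which congruences take the place of the equation. Theorem \ref{thm:main} also handles whole families at once, without computing any Galois group.

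\begin{prop}\label{prop:examples}
Let $q$ be a nonzero complex number which is not a root of unity.
\begin{itemize}
\item[(i)] For any polynomials $P_1,P_2,\ldots$ with nonnegative integer coefficients, the series
$$
F_r(x):=\sum_{n\geq0}q^{P_r(n)}\qbi{2n}{n}^rx^n,\qquad r\geq1,
$$
are differentially independent over $\C(x)$.
\item[(ii)] The same is true of the family made of $F_1$ and of all the series
$$
\sum_{n\geq0}\sum_{k=0}^n\qbi{n}{k}^{u}\qbi{n+k}{k}^{v}x^n
$$
where $(u,v)$ is $(r,0)$ with $r\geq3$, or $(r,r)$ with $r\geq2$, or $(2r,r)$ with $r\geq1$.
\end{itemize}
\end{prop}

In \cite{ABDJ}, these families are shown to be algebraically independent, without $F_1$, without derivatives, and with $P_r=0$. When $|q|>1$ and $\deg P_r\geq3$, the coefficients of $F_r$ grow too fast for a linear $q$-difference equation to exist.

Our last result shows that the bound in Theorem \ref{thm:main} is exact whenever the torsion of $\Gamma$ is cyclic, and that it cannot be replaced by the minimal number of generators of $\Gamma$.

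\begin{prop}\label{prop:sharp}
Let $q$ be a nonzero complex number and $\mathcal B$ the set of primes.
\begin{itemize}
\item[(i)] If $g_1,\dots,g_n\in\mathcal U_d$ and the torsion subgroup of $\Gamma$ is cyclic, possibly trivial, then the $g_i$ have tame deformations along $\mathcal B$ which generate a field of transcendence degree at most $\rho(g_1,\dots,g_n)$ over $\C(\x)$.
\item[(ii)] The series $\sqrt{1+4x}$ and $\sqrt{1-4x}$, for which $\Gamma\simeq(\Z/2\Z)^2$, have tame deformations $f_1,f_2$ along $\mathcal B$ such that $f_1^2+f_2^2=2$.
\end{itemize}
\end{prop}

We have not determined the best bound for each family whose group has noncyclic torsion.

Section \ref{sec:background} sets up reductions and proves a lemma separating functions of $\x$ from functions of $\x^b$. Propositions \ref{prop:examples} and \ref{prop:sharp} are proved in Section \ref{sec:applications}. The rank of $\Gamma$ and its torsion require unrelated arguments, given in Sections \ref{sec:free} and \ref{sec:torsion}. The two theorems are deduced in Section \ref{sec:proofs}.

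\section{Background and notations}\label{sec:background}

The degree of a polynomial is its total degree. A rational function has degree at most $n$ if it is a quotient of two polynomials of degree at most $n$. We write $\theta^k\log f$ for $\theta^{k-1}(\theta f/f)$ when $k\geq1$. If the differential field generated by $f_1,\dots,f_n$ contains $\rho$ differentially independent elements, then $\rho$ of the $f_i$ are differentially independent \cite[Chapter II]{Ko}.

\medskip
{\it Finitely generated rings.} If a domain $S$ is finitely generated over a subring $S_0$, there is a nonzero $s_0\in S_0$ such that every homomorphism from $S_0$ to an algebraically closed field which does not kill $s_0$ extends to $S$ \cite[Proposition 5.23]{AM}. We call this the \emph{extension property}. If $S$ is finitely generated over $\Z$, its maximal ideals have finite residue fields and zero intersection.

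\medskip
{\it Restriction to a generic line.} Let $\z=(z_1,\dots,z_d)$ and $t$ be new indeterminates. The substitution $\x\mapsto t\z$ is injective and turns $\theta$ into $t\,d/dt$. A series $H\in\Q[[\x]]$ is rational as soon as $H(t\z)$ is a rational function of $t$ over $\overline{\Q(\z)}$. Indeed, we then have $Q(\z,t)H(t\z)=P(\z,t)$ with $P,Q\in\Q[\z,t]$ and $Q\neq0$. Give the weight $1$ to each $z_j$ and $-1$ to $t$. As $H(t\z)$ has weight $0$, we may take $P$ and $Q$ homogeneous of the same weight, and then $H=P(\x,1)/Q(\x,1)$.

\medskip
{\it Reductions.} Let $R$ be a domain of characteristic zero with field of fractions $K$. A \emph{system of reductions} of $R$ is a family of homomorphisms $\pi_b:R\to k_b$, indexed by an infinite set of positive integers, such that $k_b$ is an algebraically closed field, $b\neq0$ in $k_b$, and each nonzero element of $R$ is killed by only finitely many $\pi_b$. ``Almost all $b$'' means all but finitely many indices. Note that the maps $R[\z]\to\overline{k_b(\z)}$ form a system of reductions of $R[\z]$.

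\begin{lem}\label{lem:system}
If $q\neq0$ is not a root of unity, then $\Z[q]$ has a system of reductions, indexed by all large integers $b$, with $\pi_b(\phi_b(q))=0$.
\end{lem}

\begin{proof}
If $q$ is transcendental, send it to $e^{2i\pi/b}\in\C$. Otherwise write $q=\alpha/\beta$, with $\alpha,\beta$ coprime integers of a suitable number field. Since $\alpha/\beta$ is not a root of unity, Schinzel's theorem \cite{Sc} gives, for every large $b$, a prime ideal $\mathfrak p_b$ which divides $\alpha^b-\beta^b$ and no $\alpha^m-\beta^m$ with $1\leq m<b$. Then $q$ is a unit of order exactly $b$ modulo $\mathfrak p_b$. Hence $\phi_b(q)$ vanishes modulo $\mathfrak p_b$, the residue characteristic does not divide $b$, and the $\mathfrak p_b$ are pairwise distinct. Take for $k_b$ an algebraic closure of the residue field.
\end{proof}

Fix a system of reductions and set $\mathcal F:=\Frac R[[\x]]$. For $h=h_1/h_2\in\mathcal F$, the reduction $h_{|b}:=\pi_b(h_1)/\pi_b(h_2)$ is defined for almost all $b$, and is nonzero for almost all $b$ if $h\neq0$. Any given identity involving field operations and $\theta$ reduces for almost all $b$. We omit the index for series with coefficients in $\Z$.

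Finitely many vectors with entries in $R$ which are linearly independent over $K$ have a nonzero maximal minor. They are therefore independent over every extension of $K$, and their reductions are independent over $k_b$ for almost all $b$. In particular, when $K\subset\C$, algebraic independence over $K(\x)$ and over $\C(\x)$ are equivalent for elements of $\mathcal F$.

Let $\mathcal R'$ be the set of $h\in\mathcal F$ such that $h_{|b}\in k_b(\x)$ for almost all $b$, and let $\mathcal R\subset\mathcal R'$ be the subset where moreover $h_{|b}$ has degree $O(b)$. Both are fields which contain $K(\x)$ and are stable under $\theta$.

\begin{lem}\label{lem:sep}
The following hold for almost all $b$.
\begin{itemize}
\item[(i)] If $h_1,\dots,h_s\in\mathcal F$ are linearly independent over $K$, then the $h_{i|b}$ are linearly independent over $\Frac k_b[[\x^b]]$.
\item[(ii)] If $h_1,\dots,h_s\in\Z[[\x]]$ are linearly independent over $\Q(\x)$ and $C$ is fixed, then the $h_i(\x^b)$ satisfy no nontrivial linear relation with coefficients in $k_b(\x)$ of degree at most $Cb$.
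\end{itemize}
\end{lem}

\begin{proof}
(i) We may assume that $h_i\in R[[\x]]$. Choose $M$ such that the $h_i$, truncated to the exponents $\nu\in[0,M]^d$, are still independent. Take $b>M$ such that the reduced truncations are independent. Suppose that $\sum_ic_i(\x^b)h_{i|b}=0$ with $c_i\in k_b[[\x]]$ not all zero. Let $\mu$ be an exponent of least degree occurring in some $c_i$, and $c_{i,\mu}$ the corresponding coefficients. For $\nu\in[0,M]^d$, the coefficient of $\x^{b\mu+\nu}$ in the relation is that of $\x^\nu$ in $\sum_ic_{i,\mu}h_{i|b}$. This is a contradiction.

(ii) Clear denominators and sort the exponents according to their classes modulo $b$. This gives a nontrivial relation $\sum_iP_i(\x)h_i(\x)=0$ with $P_i\in k_b[\x]$ of degree at most $sC$. But the finitely many series $\x^\mu h_i$ with $|\mu|\leq sC$ are independent over $\Q$, hence over $k_b$ for almost all $b$.
\end{proof}

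\section{Some deformations and applications}\label{sec:applications}

\begin{proof}[Proof of Proposition \ref{prop:examples}, assuming Theorem \ref{thm:main}]
We have $q^{P_r(m+nb)}\equiv q^{P_r(m)}$ modulo $\phi_b(q)$. By \eqref{eq:qLucas}, $F_r$ is thus a tame deformation of $G_r$, with $A_b$ its truncation below degree $b$. The series $G_2,\dots,G_n$ are algebraically independent \cite{AB,ABD}, and $G_1$ is irrational with a rational square. Hence $\Gamma\simeq\Z^{n-1}\oplus\Z/2\Z$ and $\rho(G_1,\dots,G_n)=n$, which proves (i).

By \cite[Section 3]{ABDJ}, the double sums in (ii) are deformations of their specializations at $q=1$, with $\deg A_b<b$, and these specializations are algebraically independent. We conclude in the same way.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $\Psi_{<b}$ be the sum of the terms of degree less than $b$ of a series $\Psi$. Suppose that for each prime $b$ we are given a map $\Lambda_b$, from polynomials of degree less than $b$ to series over $\Z[q]$, such that $\Lambda_b(U)_{<b}=U$. Then there is a series $\Psi$ with prescribed constant term such that
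\begin{equation}\label{eq:crt}
\Psi\equiv\Lambda_b(\Psi_{<b})\mod\phi_b(q)\qquad\text{for all primes }b.
\end{equation}
Indeed, the terms of degree $N$ are only constrained by the primes $b\leq N$, which prescribe them modulo $\phi_b(q)$ in terms of those of lower degree. The elements $\phi_b(q)=1+q+\dots+q^{b-1}$ are pairwise comaximal by Euclid's algorithm, so the Chinese remainder theorem applies.

(i) Taking $\Lambda_b(U)=U(\x)h(\x^b)$, we see that every $h\in\mathcal U_d$ has a tame deformation with constant term $1$. Such deformations are compatible with products and quotients.

Next, $1$ is a tame deformation of every rational $h\in\mathcal U_d$, because $h$ is a quotient of two polynomials of $\mathcal U_d$. This is Fatou's lemma. To see it, write $h=P/Q$ with $P,Q$ coprime in $\Z[\x]$. For each prime $p$, $Q$ divides $P$ in $\Z_p[[\x]]$, hence in $\Z[\x]_{(p,\x)}$ by faithful flatness, so that $p\nmid Q(\mathbf 0)$.

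Now $\Gamma$ is generated by the classes of $\rho$ series $h_j\in\mathcal U_d$. Each $g_i$ is a rational element of $\mathcal U_d$ times a monomial in the $h_j$. Take for $f_i$ the same monomial in deformations of the $h_j$.

(ii) Set $g_1=\sqrt{1+4x}$, $g_2=\sqrt{1-4x}$ and $\eta=(g_2-g_1)/(2+g_1+g_2)$. Since $g_1\in1+2x\Z[[x]]$ and $g_2(x)=g_1(-x)$, we have $\eta\in x\Z[[x]]$. Apply \eqref{eq:crt} with $\Psi(0)=0$ and
$$
\Lambda_b(U)=\frac{\psi+\eta(x^b)}{1-\psi\,\eta(x^b)},\qquad\text{where }\psi=U(x)g_1(x^b)g_2(x^b).
$$
The series $f_1=(1-2\Psi-\Psi^2)/(1+\Psi^2)$ and $f_2=(1+2\Psi-\Psi^2)/(1+\Psi^2)$ satisfy $f_1^2+f_2^2=2$.

Adjoin a formal square root $i$ of $-1$ and put $T(y)=(1+iy)/(1-iy)$. Then $f_1+if_2=(1+i)T(\Psi)$, $g_1+ig_2=(1+i)T(\eta)$, and $T(\Lambda_b(U))=T(\psi)T(\eta(x^b))$. With $U=\Psi_{<b}$, we obtain modulo $\phi_b(q)$
\begin{align*}
(1+\psi^2)f_1&\equiv\big(1-\psi^2-2U(1-4x^b)\big)g_1(x^b),\\
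(1+\psi^2)f_2&\equiv\big(1-\psi^2+2U(1+4x^b)\big)g_2(x^b).
\end{align*}
As $\psi^2=U^2(1-16x^{2b})$ is a polynomial of degree less than $4b$ without constant term, both deformations are tame.
\end{proof}

\section{Independence of logarithmic derivatives}\label{sec:free}

The aim of this section is the following result, valid for any system of reductions.

\begin{prop}\label{prop:free}
Let $g_1,\dots,g_r\in\mathcal U_d$ be multiplicatively independent modulo rational functions. Let $f_1,\dots,f_r\in\mathcal F$ be such that, for almost all $b$, the quotient $f_{i|b}/g_i(\x^b)$ is a nonzero rational function of degree $O(b)$. Then the $\theta^k\log f_i$, $k\geq1$, $1\leq i\leq r$, are algebraically independent over $\mathcal R$.
\end{prop}

As in the Ostrowski--Kolchin theorem, the proof turns an algebraic relation into a linear one. The next lemma rules out the latter. Its first step combines a theorem of P\'olya \cite{Po} on integer series with rational derivative and a theorem of Minton \cite{Mi} on Gauss congruences (see also \cite{BHS}). We prove the version that we need.

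\begin{lem}\label{lem:gauss}
If $g_1,\dots,g_r\in\mathcal U_d$ are multiplicatively independent modulo rational functions, then no nontrivial $\Q$-linear combination of the $\theta^k\log g_i$, $k\geq1$, is rational.
\end{lem}

\begin{proof}
We first prove the following claim: \emph{if $G\in\mathcal U_d$, $H\in\Z[[\x]]$ and $v=\theta\log G+\theta H$ is rational, then $H$ and some positive power of $G$ are rational.}

Let $v_n,w_n,H_n\in\Z[\z]$ be the coefficients of $t^n$ in $v(t\z)$, $(\theta\log G)(t\z)$ and $H(t\z)$. Thus $v_n=w_n+nH_n$. Write $G=\prod_{\mu\neq\mathbf 0}(1-\x^\mu)^{-c_\mu}$ with $c_\mu\in\Z$. Then $w_n$ is the sum of the terms $|\mu|c_\mu\z^{n\mu/|\mu|}$ over the $\mu$ such that $|\mu|$ divides $n$. Hence
\begin{equation}\label{eq:gauss}
w_{np}\equiv w_n^p\mod p\qquad(n\geq1,\ p\text{ prime}).
\end{equation}

Since $v$ is rational, we have $v_n=\sum_{j=1}^sP_j(n)\lambda_j^n$ for $n\geq n_0$, where the $\lambda_j$ are distinct nonzero elements of $\overline{\Q(\z)}$ and the $P_j$ are polynomials over this field. Let $S$ be the ring generated over $\Z[\z]$ by $1/n_0!$, the $\lambda_j^{\pm1}$, the $(\lambda_i-\lambda_j)^{-1}$ and the coefficients of the $P_j$. Define $\nu_j\in S$ by the Vandermonde system $w_n=\sum_j\nu_j\lambda_j^n$, $1\leq n\leq s$.

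Let $\mathfrak m$ be a maximal ideal of $S$, and $p>n_0$ its residue characteristic. For $n\geq1$,
$$
w_n^p\equiv w_{np}\equiv v_{np}\equiv\sum_jP_j(0)\lambda_j^{np}\mod\mathfrak m.
$$
Taking $p$th roots in the finite field $S/\mathfrak m$, we find that $P_j(0)\equiv\nu_j^p$ and that $w_n\equiv\sum_j\nu_j\lambda_j^n$ for all $n\geq1$. As the $\lambda_j^p$ are distinct and nonzero modulo $\mathfrak m$, \eqref{eq:gauss} then gives $\nu_j^p\equiv\nu_j$. This holds for every $\mathfrak m$. Therefore $\nu_j=P_j(0)$ and $w_n=\sum_j\nu_j\lambda_j^n$ in $S$, that is,
$$
G(t\z)=\prod_j(1-\lambda_jt)^{-\nu_j}\quad\text{and}\quad H_n=\sum_j\frac{P_j(n)-P_j(0)}{n}\lambda_j^n\quad(n\geq n_0).
$$
In particular $H(t\z)$ is rational in $t$, so $H$ is rational.

Moreover, every homomorphism $S\to\overline{\mathbb F}_p$ sends $\nu_j$ into $\mathbb F_p$. By the extension property for $\Z[\nu_j]\subset S$, the element $\nu_j$ is algebraic over $\Q$ and its minimal polynomial splits modulo almost all primes. Chebotarev's theorem gives $\nu_j\in\Q$. So a power of $G$ is rational, and the claim is proved.

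Suppose now that a nontrivial combination is rational. After clearing denominators it reads $\sum_{k\geq k_0}\theta^k\log M_k$, where the $M_k$ are monomials in the $g_i$ and $M_{k_0}$ is a nontrivial one. This is $\theta^{k_0-1}v$, with $v=\theta\log M_{k_0}+\theta H$ and $H\in\Z[[\x]]$. Applying the claim $k_0-1$ times with $G=1$, we see that $v$ is rational. By the claim again, a power of $M_{k_0}$ is rational, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:free}]
Take $M$ distinct pairs $(i_j,e_j)$ with $e_j\geq1$. Set $u_j=\theta^{e_j}\log f_{i_j}$ and $w_j=\theta^{e_j}\log g_{i_j}$. For almost all $b$,
$$
u_{j|b}=v_j+W_j,\qquad W_j:=b^{e_j}w_j(\x^b),
$$
where $v_j\in k_b(\x)$ has degree $O(b)$. We use multi-index notation for the tuples $u,v,w,W,e$.

Assume that $Q(u)=0$ for some nonzero $Q\in\mathcal R[Y_1,\dots,Y_M]$, chosen of least degree $D\geq1$. Write $Q=\sum_\nu c_\nu Q_\nu$, where the $c_\nu\in\mathcal R$ are linearly independent over $K$, the $Q_\nu\in R[Y]$ have degree at most $D$, and $Q_1$ has degree $D$. By minimality of $D$,
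\begin{equation}\label{eq:min}
\text{the elements }c_\nu u^\gamma,\ |\gamma|<D,\text{ are linearly independent over }K.
\end{equation}

Choose among the $w^\gamma$, $|\gamma|\leq D$, a basis $h_0=1,h_1,\dots,h_s$ of their $\Q(\x)$-span. Write
$$
\Delta\,w^\gamma=\sum_{l=0}^sp_{\gamma,l}\,h_l,\qquad\Delta,\ p_{\gamma,l}\in\Z[\x],\quad\Delta\neq0.
$$
Then $p_{\mathbf 0,l}=0$ for $l\geq1$. We write $p_{j,l}$ when $w^\gamma$ is the monomial $w_j$. By Lemma \ref{lem:gauss}, the $M$ vectors $(p_{j,l})_{1\leq l\leq s}$ are linearly independent over $\Q$. They remain so over $k_b$ for almost all $b$.

Define $Q^{[\gamma]}$ by $Q(Y+Z)=\sum_\gamma Q^{[\gamma]}(Y)Z^\gamma$. Reducing $Q(u)=0$ and multiplying by $\Delta(\x^b)$, we get
$$
\sum_{l=0}^s\Big(\sum_\gamma Q^{[\gamma]}_{|b}(v)\,b^{e\cdot\gamma}p_{\gamma,l}(\x^b)\Big)h_l(\x^b)=0.
$$
The inner sums are rational functions of degree $O(b)$. By Lemma \ref{lem:sep}(ii), they vanish for almost all $b$. For $l\geq1$, substituting $v=u_{|b}-W$ gives $\sum_\nu c_{\nu|b}\,T_{\nu,l}(u_{|b})=0$, where
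$$
T_{\nu,l}(Y):=\sum_{\gamma\neq\mathbf 0}Q^{[\gamma]}_{\nu|b}(Y-W)\,b^{e\cdot\gamma}p_{\gamma,l}(\x^b).
$$
These polynomials have degree less than $D$ and coefficients in $k_b[[\x^b]]$. By \eqref{eq:min} and Lemma \ref{lem:sep}(i), they are all zero for almost all $b$.

Let $Q^*$ be the homogeneous part of degree $D$ of $Q_1$. The part of degree $D-1$ of $T_{1,l}$ is $\sum_j(\partial Q^*/\partial Y_j)_{|b}\,b^{e_j}p_{j,l}(\x^b)$. Since $R$ has characteristic zero, there is a monomial whose coefficients $\kappa_j\in R$ in the $\partial Q^*/\partial Y_j$ are not all zero. For almost all $b$, we obtain
$$
\sum_j\pi_b(\kappa_j)\,b^{e_j}p_{j,l}=0\quad\text{in }k_b[\x],\qquad1\leq l\leq s.
$$
Hence $\pi_b(\kappa_j)b^{e_j}=0$ for every $j$ and almost all $b$, which is impossible.
\end{proof}

When all the $k_b$ have characteristic zero, Lemma \ref{lem:sep}(ii) needs no bound on degrees, and neither does this proof.

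\section{Zeros and poles on the circles $t^b=c$}\label{sec:torsion}

Proposition \ref{prop:free} says nothing about a series such as $G_1$. We treat this case by looking at the position of the singularities. In this section $d=1$, the variable is called $t$, and the system of reductions is arbitrary.

\begin{prop}\label{prop:torsion}
Let $h$ be a nonzero element of $\mathcal R$. Assume that, for almost all $b$, there is a nonzero $c_b\in k_b$ such that every root of $t^b-c_b$ is a zero or a pole of $h_{|b}$. Then $h$ is hypertranscendental over $K(t)$.
\end{prop}

The proof uses an auxiliary polynomial, in the manner of Schneider and Lang \cite{La}. If $h$ satisfies an equation of order $N$, the expansions of $h_{|b}$ and $t^b$ at these roots depend on at most $N$ parameters. On the other hand, we have $N+2$ independent functions at our disposal, namely $t,h,\dots,h^{(N-1)}$ and $t^b$. The recurrence for Taylor coefficients used in Step 3 goes back to Hurwitz, see \cite{DL}.

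\begin{proof}
The $b$ roots of $t^b-c_b$ are distinct. Replacing $h$ by $1/h$ if necessary and keeping only an infinite set of indices, we may assume that at least $b/2$ of them are zeros of $h_{|b}$.

Suppose that $h$ is not hypertranscendental. Let $N\geq0$ be minimal such that $h,h',\dots,h^{(N)}$ are algebraically dependent over $K(t)$. Let $Q\in R[t,Y_0,\dots,Y_N]$ be a nonzero relation of least degree in $Y_N$, and $\delta$ its total degree. We write $Q\langle y\rangle=Q(t,y,\dots,y^{(N)})$ and $Q_i=\partial Q/\partial Y_i$. Then $Q_N\langle h\rangle\neq0$.

\medskip
{\it Step 1: choice of points.} There is a constant $C_0\geq1$ such that, for almost all $b$, both $h_{|b}$ and $Q_N\langle h_{|b}\rangle$ are nonzero rational functions of degree at most $C_0b$. Each has at most $b/8$ zeros of order greater than $8C_0$. So there are at least $b/4$ roots $\xi$ of $t^b-c_b$ at which
$$
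m:=\ord_\xi h_{|b}\in[1,8C_0]\quad\text{and}\quad\kappa:=\min_{0\leq i\leq N}\big(\ord_\xi Q_i\langle h_{|b}\rangle-i\big)\in[-N,8C_0].
$$
Let $i_0$ be an index at which this minimum is attained. By the pigeonhole principle, after restricting again to an infinite set of $b$, we find $\varepsilon>0$, a fixed triple $(m,\kappa,i_0)$, and sets $Z_b$ of at least $\varepsilon b$ roots at which this triple occurs.

\medskip
{\it Step 2: the local solutions depend on at most $N$ parameters.} Let $\tau,a_m,a_{m+1},\dots$ be indeterminates. Put $t=\tau+s$ and $y=\sum_{j\geq m}a_js^j$, and let $[s^j]$ denote the coefficient of $s^j$, which is zero for $j<0$. Let $\mathcal A$ be the ring obtained from $R[\tau,a_m,a_{m+1},\dots]$ by imposing the relations
$$
[s^j]Q\langle y\rangle=0\quad(j\geq0),\qquad[s^j]Q_i\langle y\rangle=0\quad(0\leq i\leq N,\ j<\kappa+i),
$$
and inverting $a_m$ and $[s^{\kappa+i_0}]Q_{i_0}\langle y\rangle$.

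For $\xi\in Z_b$, the expansion of $h_{|b}(\xi+s)$ defines a homomorphism $\ev_\xi:\mathcal A\to k_b$ which extends $\pi_b$ and sends $\tau$ to $\xi$. An identity in $\mathcal A_K:=\mathcal A\otimes_RK$ holds in $\mathcal A$ after multiplication by a nonzero element of $R$. For almost all $b$, it can therefore be evaluated at every point of $Z_b$.

Let $\mathfrak P$ be a prime ideal of $\mathcal A_K$ and $E=\Frac(\mathcal A_K/\mathfrak P)$. We claim that $E$ has transcendence degree at most $N$ over $K$. With a $K$-derivation $\partial$ of $E$, acting on $E[[s]]$ coefficientwise, associate $\widetilde\partial:=\partial-\partial(\tau)\,d/ds$. This derivation kills $t$ and commutes with $d/ds$. So $\widetilde\partial y$ is a solution of the nontrivial linear equation $\sum_iQ_i\langle y\rangle X^{(i)}=0$, whose solutions form an $E$-vector space of dimension at most $N$.

The $E$-linear map $\partial\mapsto\widetilde\partial y$ is injective. Indeed $[s^{m-1}]\widetilde\partial y=-ma_m\partial(\tau)$, so that $\widetilde\partial y=0$ forces first $\partial(\tau)=0$, and then $\partial(a_j)=0$ for all $j$. As the characteristic is zero, the claim follows.

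For $J\geq m$, every minimal prime of the subring $K[\tau,a_m,\dots,a_J]$ of $\mathcal A_K$ is the contraction of a prime of $\mathcal A_K$. This subring thus has Krull dimension at most $N$. Let $V_J(n)\subset\mathcal A_K$ be the $K$-vector space of polynomials of degree at most $n$ in $\tau,a_m,\dots,a_J$. By the theory of Hilbert functions,
\begin{equation}\label{eq:hilbert}
\dim_KV_J(n)=O_J(n^N).
\end{equation}

\medskip
{\it Step 3: denominators of the Taylor coefficients.} Set
$$
\Pi(X):=\sum_{i=0}^N\big([s^{\kappa+i}]Q_i\langle y\rangle\big)\,X(X-1)\cdots(X-i+1).
$$
For $\xi\in Z_b$, the polynomial $\ev_\xi\Pi$ is nonzero of degree at most $N$.

Let $J\geq J_0:=\max(m,\kappa+2N+1)$, so that $J>N$, and let $y_J=\sum_{j\leq J}a_js^j$. The series $Q_i\langle y_J\rangle$ and $Q_i\langle y\rangle$ agree up to the term in $s^{\kappa+N}$ included. In particular, the coefficients of $\Pi$ belong to $V_J(\delta)$.

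Expand $Q\langle y\rangle$ by Taylor's formula at $y_J$ and take the coefficient of $s^{J+l+\kappa}$, where $l\geq1$. The term of order zero lies in $V_J(\delta)$. The linear terms give $\Pi(J+l)a_{J+l}$ and multiples of the $a_{J+l'}$ with $1\leq l'<l$. A product $a_{J+l_1}\cdots a_{J+l_k}$ with $k\geq2$ can only occur if $\sum_i(J+l_i-N)\leq J+l+\kappa$. This implies $\sum_il_i\leq l+\kappa+2N-J<l$. Hence, in $\mathcal A_K$,
\begin{equation}\label{eq:rec}
\Pi(J+l)\,a_{J+l}=\sum_{\substack{k\geq0,\ l_i\geq1\\ l_1+\dots+l_k<l}}\Theta_{l,l_1,\dots,l_k}\,a_{J+l_1}\cdots a_{J+l_k},\qquad\Theta_{l,l_1,\dots,l_k}\in V_J(\delta).
\end{equation}

Set $\Delta_l:=\prod_{i=1}^l\Pi(J+i)^{\lfloor l/i\rfloor}$. This is a product of $\sigma(l)\leq l(1+\log l)$ factors from $V_J(\delta)$. If $\sum_il_i\leq l$, then $\Delta_{l_1}\cdots\Delta_{l_k}$ is a subproduct of $\Delta_l$. If $\sum_il_i<l$, so is $\Pi(J+l)\Delta_{l_1}\cdots\Delta_{l_k}$. By induction, \eqref{eq:rec} gives $\Delta_la_{J+l}\in V_J(\delta\sigma(l))$. Consequently
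\begin{equation}\label{eq:denom}
\Delta_L\,a_{J+l_1}\cdots a_{J+l_k}\in V_J(\delta\sigma(L))\qquad\text{whenever }l_1+\dots+l_k\leq L.
\end{equation}

\medskip
{\it Step 4: the auxiliary function.} Fix $J\geq J_0$ and positive integers $L$ and $D$. Let $\mu$ range over the $(D+1)^{N+1}$ monomials in $t,Y_0,\dots,Y_{N-1}$ with exponents at most $D$. Consider
$$
\Phi:=\sum_\mu\sum_{j=0}^D\lambda_{\mu,j}\,t^{bj}\mu\langle h_{|b}\rangle,\qquad\lambda_{\mu,j}\in k_b.
$$
The $\mu\langle h\rangle$ are linearly independent over $K$, by minimality of $N$. By Lemma \ref{lem:sep}(i), for almost all $b$, we have $\Phi\neq0$ whenever the $\lambda_{\mu,j}$ are not all zero. Multiplying $\Phi$ by the $DN(N+1)/2$-th power of the denominator of $h_{|b}$, we see that it then has at most $C_1Db$ zeros in $k_b$, counted with multiplicity. Here $C_1:=2+C_0N(N+1)/2$ does not depend on $J$, $L$ or $D$.

In $y,\dots,y^{(N-1)}$, the coefficient $a_{J+l}$ only multiplies powers of $s$ with exponent at least $l$. By \eqref{eq:denom}, the finitely many elements $\tau^{L-n'}\Delta_L[s^{n-n'}]\mu\langle y\rangle$, $0\leq n'\leq n<L$, thus lie in
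$$
V:=V_J\big(\delta\sigma(L)+(N+1)D+L\big).
$$
Express them in a basis $(v_\iota)$ of $V$, which is independent of $b$.

At $\xi\in Z_b$, we have $(\xi+s)^{bj}=c_b^j\sum_{n'}\binom{bj}{n'}\xi^{-n'}s^{n'}$, and $c_b$ is the same for all these points. So for almost all $b$ there are linear forms $\ell_{n,\iota}$ over $k_b$, independent of $\xi$, such that
$$
\xi^L\ev_\xi(\Delta_L)\,[s^n]\Phi(\xi+s)=\sum_\iota\ell_{n,\iota}(\lambda)\ev_\xi(v_\iota)\qquad(\xi\in Z_b,\ 0\leq n<L).
$$
If
\begin{equation}\label{eq:count}
(D+1)^{N+2}>L\dim_KV,
\end{equation}
these forms have a nonzero common zero $\lambda$. The corresponding function $\Phi$ vanishes to order at least $L$ at every $\xi\in Z_b$ with $\ev_\xi(\Delta_L)\neq0$. Under \eqref{eq:count}, the number of such points is therefore at most $C_1Db/L$ for almost all $b$.

\medskip
{\it Step 5: conclusion.} Take $D=\lfloor\varepsilon L/(2(N+1)C_1)\rfloor$. By \eqref{eq:hilbert}, the right-hand side of \eqref{eq:count} is $O_J(L^{N+1}(\log L)^N)$. So for each $J\geq J_0$ we can choose $L=L(J)$ such that $D\geq1$ and \eqref{eq:count} holds. Set $J_{i+1}=J_i+L(J_i)$ for $0\leq i\leq N$.

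By Step 4, for almost all $b$ and each $i$, at most $\varepsilon b/(2(N+1))$ points $\xi\in Z_b$ are such that $\ev_\xi\Pi$ vanishes at no integer of $(J_i,J_{i+1}]$. But for almost all $b$ the integers $1,\dots,J_{N+1}$ are distinct in $k_b$, and $\ev_\xi\Pi$ has at most $N$ roots. Every $\xi\in Z_b$ thus has this property for at least one of the $N+1$ intervals. Hence $Z_b$ has at most $\varepsilon b/2$ elements, a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:wild}}\label{sec:proofs}

Let $R=\Z[q]$ and $K=\Q(q)$, and restrict the system of Lemma \ref{lem:system} to $\mathcal B$. For $\m\in\Z^n$, write $g^\m=\prod_ig_i^{m_i}$ and $f^\m=\prod_if_i^{m_i}$. By Definition \ref{def}, for almost all $b$,
\begin{equation}\label{eq:mono}
(f^\m)_{|b}=\alpha_b(\x)\,g^\m(\x^b)\qquad\text{with }0\neq\alpha_b\in k_b(\x),
\end{equation}
and $\alpha_b$ has degree $O(b)$ in the tame case. Let $r$ be the rank of $\Gamma$. Choose $\m_1,\dots,\m_r$ such that the $g^{\m_j}$ are multiplicatively independent modulo rational functions.

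If $\Gamma$ has torsion, choose also $\m_0$ and $k\geq2$ such that $g:=g^{\m_0}$ is irrational and $g^k$ is rational, and set $h:=f^{k\m_0}$. By \eqref{eq:mono}, $h$ belongs to $\mathcal R'$, and to $\mathcal R$ in the tame case.

\begin{lem}\label{lem:circle}
For almost all $b$, there is a nonzero $c_b\in\overline{k_b(\z)}$ such that every root of $t^b-c_b$ is a zero or a pole of $h_{|b}(t\z)$.
\end{lem}

\begin{proof}
Write $g(t\z)^k=\prod_j(1-\lambda_jt)^{\ell_j}$, with distinct nonzero $\lambda_j\in\overline{\Q(\z)}$ and $\ell_j\in\Z$. Since $g$ is irrational, $g(t\z)$ is not rational in $t$, so we may assume that $k\nmid\ell_1$. By the extension property, for almost all $b$ the homomorphism $\Z[\z]\to\overline{k_b(\z)}$, $\z\mapsto\z^b$, extends to the ring generated by the $\lambda_j^{\pm1}$ and the $(\lambda_i-\lambda_j)^{-1}$. The images $\lambda_{j,b}$ of the $\lambda_j$ are distinct and nonzero, and
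$$
h_{|b}(t\z)=\alpha_b(t\z)^k\prod_j(1-\lambda_{j,b}t^b)^{\ell_j}.
$$
Take $c_b=1/\lambda_{1,b}$. The roots of $t^b-c_b$ are simple, so the order of $h_{|b}(t\z)$ at each of them is congruent to $\ell_1$ modulo $k$, and hence nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:mono} and Proposition \ref{prop:free}, the $r$ elements $\theta\log f^{\m_j}$, $1\leq j\leq r$, are differentially independent over $\mathcal R$, which contains $K(\x)$.

If $\Gamma$ has torsion, Lemma \ref{lem:circle} allows us to apply Proposition \ref{prop:torsion} to $h(t\z)$, with the system $R[\z]\to\overline{k_b(\z)}$. So $h(t\z)$ is hypertranscendental over $K(\z)(t)$, and therefore $h$ is hypertranscendental over $K(\x)$. As all the $\theta^jh$ lie in $\mathcal R$, we can add $h$ to the preceding $r$ elements.

In both cases, the differential field generated by $f_1,\dots,f_n$ contains $\rho(g_1,\dots,g_n)$ elements which are differentially independent over $K(\x)$, and thus over $\C(\x)$.
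\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wild}]
The first part is a Kummer-theoretic form of the argument of \cite{ABD,ABDJ}. Let $\mathcal M\subset\Z^n$ be a finite set such that the $g^\m$, $\m\in\mathcal M$, have distinct classes in $\Gamma$. We claim that they are linearly independent over $\overline{\mathbb F}_p(\x)$ for every large prime $p$.

Iterating the congruences that define $\mathfrak L_d$, we find a power $p^a$ such that, with $e=p^a-1$, each $g_i^{-e}$ is congruent modulo $p$ to a polynomial of degree at most $de$. The reductions of the $g^\m$ thus lie in a Kummer extension of $\overline{\mathbb F}_p(\x)$, and are eigenvectors of its Galois group. If they are linearly dependent, two of them have the same character. Then $g^{\m-\m'}$ is rational modulo $p$ for some $\m\neq\m'$ in $\mathcal M$. Taking $e$th powers shows that its degree is at most $d\sum_i|m_i-m_i'|$. This bound is independent of $p$ and $g^{\m-\m'}$ is irrational, so this can only happen for finitely many $p$. The claim follows.

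The claim also gives linear independence over $\Q(\x)$. As the characteristic of $k_b$ is zero or tends to infinity, the $g^\m$, $\m\in\mathcal M$, are linearly independent over $k_b(\x)$ for almost all $b$. Sorting exponents modulo $b$, so are the $g^\m(\x^b)$. By \eqref{eq:mono}, the $f^\m$, $\m\in\mathcal M$, are linearly independent over $\mathcal R'$. Hence $f^{\m_1},\dots,f^{\m_r}$ are algebraically independent over $\mathcal R'$.

If $\Gamma$ has torsion, it remains to show that $h\in\mathcal R'$ is transcendental over $K(\x)$. Suppose that $\sum_{i=0}^sP_ih^i=0$ with $P_i\in R[\x]$ and $P_0P_s\neq0$. For almost all $b$, the finite zeros and poles of $h_{|b}(t\z)$ are then among the zeros of the nonzero polynomial $(P_0P_s)_{|b}(t\z)$. Their number is bounded, which contradicts Lemma \ref{lem:circle}.
\end{proof}

\end{document}
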